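\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\makeatletter \@addtoreset{equation}{section} \makeatother

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calE}{{\cal E}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\eps}{\varepsilon}
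\newcommand{\thet}{\vartheta}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand\qed{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Sharp analyticity estimates for the normalization flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the polydisk of analyticity can shrink along Treschev's normalization flow near an elliptic singular point. The frequencies are arbitrary. Let $r$ be the degree of the first term of the normal form which is not a function of the quadratic part. At time $\delta$ the radius is at least of order $\delta^{-1/(r-2)}$, and at least of order $(\ln\delta/\delta)^{1/(r-2)}$ if this term depends only on the actions. We compute the constants in these estimates. They are best possible for every leading term in the nonresonant case, and for almost every one in the resonant case. As an application, for Diophantine frequencies with exponent $\tau$ we reduce the remainder of the Birkhoff normal form in a polydisk of radius $\rho$ to $\exp(-c\rho^{-2/(\tau+1)}|\ln\rho|)$, and show that in general only the constant $c$ can be improved.
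\end{abstract}

\section{Introduction}

Near an elliptic singular point we write an analytic Hamiltonian with $n$ degrees of freedom in Birkhoff's complex coordinates $\bz=(z,\overline z)\in\mC^{2n}$:
$$
  H_2+\widehat H,\qquad H_2=\sum_{j=1}^n\omega_j\kappa_j,\quad
  \kappa_j=z_j\overline z_j,\quad \widehat H=O_3(\bz),\quad \omega\in\mR^n\setminus\{0\}.
$$
A formal canonical change of variables turns it into a normal form $H_2+N_\diamond$, where $N_\diamond$ commutes with $H_2$ \cite{Birk}. As a rule this change diverges \cite{Sie,PM}. One therefore asks how far the normalization can be carried out in a neighborhood of a given size.

Treschev \cite{Tre23,Tre25} replaced the traditional sequence of coordinate changes by a flow $\widehat H\mapsto H(\delta)$, $\delta\ge0$. The Hamiltonians $H_2+H(\delta)$ are canonically equivalent, and $H(\delta)\to N_\diamond$ coefficientwise as $\delta\to\infty$. He showed that $H(\delta)$ is analytic in a polydisk of radius $c/(1+\delta)$. Chernyshev \cite{Cher} obtained a bound of the same order for general vector fields. The best estimate known to us is \cite[Theorem 3]{Tre25}: if $\omega$ satisfies the Bruno condition and $N_\diamond=O_r(\bz)$, then the radius is at least $c(1+\delta)^{-1/(r-2)}$. In the proof given there the flow is started after a preliminary normalization up to order $r$.

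In this paper the flow starts from $\widehat H$ itself, and we find the optimal estimate. The results are stated in Section \ref{sec:results}.

Theorem \ref{theo:low} removes the Bruno condition and shows that the terms of $N_\diamond$ which are functions of $H_2$ may be disregarded. Let $K$ be the first remaining term and $r$ its degree. Then the radius is asymptotically at least
$$
  R(K)\,\delta^{-1/(r-2)},\qquad\mbox{and at least}\quad
  \Big(\frac{\ln\delta}{(r-2)\mu\delta}\Big)^{1/(r-2)}\quad\mbox{if } K=h(\kappa),
$$
where $R(K)$ and $\mu$ are explicit in terms of $K$ and $\omega$. The second case includes all nonresonant $\omega$. Theorem \ref{theo:sharp} says that both estimates are sharp, together with their constants, also for real Hamiltonians. For resonant $\omega$ it leaves aside a set of leading terms $K$ of measure zero.

Theorem \ref{theo:rem} converts these estimates into exponentially small bounds for the nonresonant remainder. It sharpens the result of \cite{Tre25} on resonances of codimension one, and extends it to resonances of any rank under a Diophantine condition. For nonresonant Diophantine $\omega$ the classical bound in a polydisk of radius $\rho$ is $\exp(-c\rho^{-1/(\tau+1)})$, see \cite{GDFGS,DG} and the discussion in \cite{BFN}. We obtain $\exp(-c\rho^{-2/(\tau+1)}|\ln\rho|)$. For $n=2$ an exponent larger than the classical one was indicated by the partly numerical study \cite{EGC}. By Theorem \ref{theo:opt}, generically no near-identity canonical change of variables does essentially better.

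Theorem \ref{theo:deg} treats the remaining case, where the normal form is a function of $H_2$. It is asked in \cite{Tre23} whether the flow converges analytically whenever the traditional normalization does. The answer is positive for such normal forms, and negative in general (Proposition \ref{prop:int}).

Several ideas come from earlier work. Majorants of Burgers type and explicit solutions with frequencies of one sign are taken from \cite{Tre23}. The principle that continuous averaging is limited by the complex-time behavior of the averaged system goes back to \cite{Tre97,PT}. To pass from one complex example to almost all real Hamiltonians we use subharmonicity in a parameter, in the spirit of \cite{Her,PM}. The proof of Theorem \ref{theo:opt} is a quantitative form of the nonintegrability arguments of Poincar\'e and Siegel \cite{Sie}.

The proofs occupy Sections \ref{sec:low}--\ref{sec:deg}. Two lemmas of function theory are placed in Section \ref{sec:tech}.

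\section{Basic construction}

\subsection{Spaces}

For $\bk=(k,\overline k)\in\mZ_+^{2n}$ we put
$$
  \bz^\bk=z^k\overline z^{\overline k},\quad \bk'=\overline k-k,\quad
  \bk^*=(\overline k,k),\quad \nu_\bk=\langle\omega,\bk'\rangle .
$$
Vectors are measured in the $l^1$-norm $|\cdot|$. We call $\nu_\bk$ the frequency of $\bz^\bk$. The monomial is resonant if $\nu_\bk=0$, that is, if $\bk'$ lies in $\mL_\omega=\{q\in\mZ^n:\langle\omega,q\rangle=0\}$.

Let $F=\sum F_\bk\bz^\bk$ be a formal series. Its parts with positive, negative and zero frequencies are denoted by $F^+,F^-,F^0$. We put
$$
  SF=F^+-F^-,\qquad \Lambda F=\sum|\nu_\bk|F_\bk\bz^\bk,\qquad
  F^\star=\sum\overline{F_{\bk^*}}\,\bz^\bk .
$$
The series is real if $F=F^\star$. The harmonic $F^{[q]}$, $q\in\mZ^n$, is the sum of the terms with $\bk'=q$. It is the product of a series in $\kappa$ and the monomial $\bz^{\bk_q}$ determined by $\bk_q'=q$, $|\bk_q|=|q|$. The Poisson bracket is
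$\{F,G\}=i\sum(\partial_{\overline z_j}F\,\partial_{z_j}G-\partial_{z_j}F\,\partial_{\overline z_j}G)$. If $\partial$ denotes the gradient in $\kappa$, then
\begin{equation}
\label{harm}
  \{F^{[q]},h(\kappa)\}=i\langle q,\partial h\rangle F^{[q]} .
\end{equation}

Let $D_\rho=\{|z_j|<\rho,\ |\overline z_j|<\rho,\ j=1,\ldots,n\}$. We use the norms
$$
  \|F\|_\rho=\sup_{D_\rho}|F|,\qquad |F|_\rho=\sum|F_\bk|\rho^{|\bk|},\qquad
  |F|'_\rho=\sum|\bk|\,|F_\bk|\rho^{|\bk|-1}.
$$
We have $|F_\bk|\rho^{|\bk|}\le\|F\|_\rho\le|F|_\rho$ and $\|F^{[q]}\|_\rho\le\|F\|_\rho$. The {\it radius} of $F$ is the largest $\rho$ such that $F$ is holomorphic in $D_\rho$. It equals $1/\limsup|F_\bk|^{1/|\bk|}$. We fix $\rho_0>0$ and denote by $\calB$ the Banach space of series $F=O_3(\bz)$ with $|F|_{\rho_0}<\infty$.

For a resonant polynomial $Z=O_3(\bz)$ we put
$$
  L_ZF=i\{F,Z\},\qquad T^Z_t=\exp(tL_Z).
$$
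Thus $T_t^Z$ is the shift by an imaginary time along the Hamiltonian flow of $Z$. It preserves products, brackets and frequencies, and it fixes $H_2$ and $Z$.

\subsection{Normalization flow}
\label{sec:flow}

In our notation the flow of \cite{Tre25} is
\begin{equation}
\label{flow}
  \partial_\delta H=i\{SH,H_2+H\}=-\Lambda H+i\{SH,H\},\qquad H(0)=\widehat H .
\end{equation}
By \cite[Theorem 1 and its corollaries]{Tre25}, this problem has a unique formal solution, the solution is real if $\widehat H$ is real, and it converges coefficientwise to a resonant series $N_\diamond$ as $\delta\to\infty$.

Induction in $|\bk|$ shows that $H_\bk(\delta)-e^{-|\nu_\bk|\delta}\widehat H_\bk$ is a polynomial in the $\widehat H_\bm$, $|\bm|<|\bk|$. It is homogeneous of weight $|\bk|-2$ if $\widehat H_\bm$ is given the weight $|\bm|-2$. The same then holds for its limit as $\delta\to\infty$.

Let $\thet_\delta$ be the shift from time $\delta$ back to time $0$ along the system with Hamiltonian $-iSH$. For any series $F$ the series $X=F\circ\thet_\delta$ satisfies
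\begin{equation}
\label{transport}
  \partial_\delta X=i\{SH,X\}.
\end{equation}
In particular, $H_2+H(\delta)=(H_2+\widehat H)\circ\thet_\delta$.

For $\theta\in[0,1]$ we denote by $g_\theta(\delta)$ the radius of $e^{\theta\delta\Lambda}H(\delta)$. It does not increase with $\theta$. Thus $g_0$ is the radius of the Hamiltonian, while $g_1$ is the radius of the series $\calH=e^{\delta\Lambda}H$ estimated in \cite{Tre25}.

\section{Normalization theorems}
\label{sec:results}

\subsection{Radius of analyticity}

Let $K$ be a resonant homogeneous polynomial of degree $r\ge3$, and let $f(x)=O(x^2)$ be a polynomial of degree less than $r/2$. We consider the class
$$
  \calC(f,K)=\{\widehat H\in\calB:\ N_\diamond=f(H_2)+K+O_{r+1}(\bz)\}.
$$
{\it Throughout the paper the value $\theta=1$ is allowed only if $f=0$.} The setting of \cite{Tre25} is $f=0$, $\theta=1$.

Let $R(K)\in(0,\infty]$ be the smallest of the radii of the series $T_1^Kz_j$, $T_1^K\overline z_j$. It is finite if some solution of the system with Hamiltonian $K$ blows up in complex time. If $K=h(\kappa)$, then $R(K)=\infty$. In this case we introduce the seminorm
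$$
  \ell(q)=\max_{|\kappa_1|=\ldots=|\kappa_n|=1}|\langle q,\partial h(\kappa)\rangle|,\qquad q\in\mR^n,
$$
and the number $\mu=\max\{\mu_1,\mu_2\}<\infty$, where
$$
  \mu_1=\max_{q\in V,\ |q|\le1}\ell(q),\qquad
  \mu_2=\sup_{\nu_\bk=0,\ |\bk|>r}\frac{\ell(\bk')}{|\bk|-r}.
$$
Here $V=\omega^\perp$ for $\theta<1$, and $V=\mR^n$ for $\theta=1$. We say that a function $\varrho(\delta)$ is {\it admissible} in each of the following two cases:
\begin{itemize}
\item[(P)] $\varrho=R\,\delta^{-1/(r-2)}$, where $0<R<\infty$ and $R\le R(K)$;
\item[(L)] $K=h(\kappa)$ and $\displaystyle\varrho=\Big(\frac{b\ln\delta}{(r-2)\delta}\Big)^{1/(r-2)}$, where $b>0$ and $b\mu\le1$.
\end{itemize}

\begin{theo}
\label{theo:low}
Let $\omega\ne0$ be arbitrary and $\widehat H\in\calC(f,K)$. Let $\varrho$ be admissible, $0<\eta<1$, and $\rho=\eta\varrho(\delta)$. Then, as $\delta\to\infty$,
$$
  |e^{\theta\delta\Lambda}H(\delta)|_\rho=o(1),\quad
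  |H(\delta)-f(H_2)-K|_\rho=o(\rho^r),\quad
  \|\thet_\delta-\id\|_\rho=o(\rho)
$$
uniformly on bounded subsets of $\calC(f,K)$. In particular,
$$
  \liminf_{\delta\to\infty}\,g_\theta(\delta)/\varrho(\delta)\ge1 .
$$
Moreover, $g_\theta(\delta)\ge c(1+\delta)^{-1/(r-2)}$ for all $\delta\ge0$ and some $c>0$.
\end{theo}

\begin{theo}
\label{theo:sharp}
Assume one of the following:

(a) $R(K)<\infty$, and $\varrho$ is given by (P) with $R=R(K)$;

(b) $K=h(\kappa)$, $\mu>0$, $\langle q,\partial\rangle^2h\not\equiv0$ for all $q\in\mL_\omega\setminus\{0\}$, and $\varrho$ is given by (L) with $b=1/\mu$.

Then $g_\theta(\delta)/\varrho(\delta)\to1$ for some element of $\calC(f,K)$. Furthermore, any $\widehat H\in\calC(f,K)$ is included in a family $\widehat H_t\in\calC(f,K)$, polynomial in $t\in\mR$ and real if $\widehat H$ is real, such that $\widehat H_0=\widehat H$ and the corresponding radii satisfy
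$$
  \int_\mR\Big|\ln\frac{g_\theta(\delta,t)}{\varrho(\delta)}\Big|\,\frac{dt}{1+t^2}\to0 .
$$
Hence $\liminf_{\delta\to\infty}g_\theta(\delta,t)/\varrho(\delta)=1$ for almost all $t$.
\end{theo}

We do not claim that the last lower limit is a limit for an individual $t$.

Note that $\mu_1=0$ only if $K$ is a multiple of $H_2^{r/2}$, and such a term may be included in $f$. For nonresonant $\omega$ the condition on $\langle q,\partial\rangle^2h$ is void. So for these $\omega$ the two theorems cover every normal form which is not a function of $H_2$. Generically $r=4$, and the optimal radius is $\sqrt{\ln\delta/(2\mu\delta)}$.

Now let $\omega$ be resonant. If $r$ is even and all resonant forms of degree $r$ are functions of $\kappa$, then (b) holds outside a countable union of proper subspaces. If there are other resonant forms of degree $r$, the following proposition applies.

\begin{prop}
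\label{prop:gen}
Suppose there is a resonant monomial of degree $r$ with $\bk'\ne0$. Then $R(K)<\infty$ for almost every real resonant form $K$ of degree $r$.
\end{prop}

\subsection{Exponentially small remainder}

Suppose that for some $\gamma>0$ and $\tau\ge0$
\begin{equation}
\label{dio}
  |\langle\omega,q\rangle|\ge\gamma|q|^{-\tau}\quad\mbox{for all } q\in\mZ^n\setminus\mL_\omega .
\end{equation}
A resonance of codimension one corresponds to $\tau=0$. We put $\alpha=(r-2)/(\tau+1)$.

\begin{theo}
\label{theo:rem}
Let (\ref{dio}) hold and $\widehat H\in\calC(f,K)$. There is $c>0$ such that for any small $\rho$ and a suitable $\delta=\delta(\rho)$ the map $\thet_\delta:D_\rho\to D_{2\rho}$ is analytic, and $H=H(\delta)$ satisfies
\begin{eqnarray}
\label{remP}
  \|H-H^0\|_\rho&\le&\exp(-c\rho^{-\alpha}),\\
\label{remL}
  \|H-H^0\|_\rho&\le&\exp(-c\rho^{-\alpha}|\ln\rho|)\qquad\mbox{if } K=h(\kappa).
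\end{eqnarray}
For $\tau=0$ one may take any $c<\gamma R(K)^{r-2}$ in (\ref{remP}) and any $c<\gamma/\mu$ in (\ref{remL}), where $\mu$ is computed with $V=\omega^\perp$.
\end{theo}

If $\omega$ is nonresonant, (\ref{remL}) applies with $r=4$ to every analytic Hamiltonian. For such $\omega$ we prove the converse estimate for arbitrary changes of variables.

\begin{theo}
\label{theo:opt}
Let $\omega$ be nonresonant and satisfy (\ref{dio}), and let $K=h(\kappa)$ be real. Suppose there are $q_j\in\mZ^n$ such that
$$
  |q_j|\to\infty,\qquad \langle\omega,q_j\rangle=O(|q_j|^{-\tau}),\qquad
  q_j/|q_j|\to q_*,\qquad \ell(q_*)\ne0 .
$$
Let $\calJ$ consist of all real elements of $\calB$ having the same $r$-jet as a given real element of $\calC(0,K)$. Then there are $C>0$ and a residual subset of $\calJ$ whose elements $\widehat H$ have the following property. For some sequence $\rho\to0$ and every analytic canonical map $\thet:D_\rho\to D_{2\rho}$, $\thet=\id+O_2(\bz)$, the function $G=(H_2+\widehat H)\circ\thet$ satisfies
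$$
  \|G-G^0\|_\rho\ge\exp(-C\rho^{-\alpha}|\ln\rho|).
$$
\end{theo}

For example, by Dirichlet's theorem the hypotheses hold if $n\ge2$, $\omega$ is nonresonant and satisfies (\ref{dio}) with $\tau=n-1$, and $h$ is a nondegenerate real quadratic form.

\subsection{Degenerate normal form}

\begin{theo}
\label{theo:deg}
Let $\omega\ne0$ be arbitrary. Suppose
$$
  H_2+\widehat H=\big(H_2+f(H_2)\big)\circ\Psi+Q,
$$
where $f(x)=O(x^2)$ is a convergent series and $\Psi=\id+O_2(\bz)$ is an analytic canonical map. There is $\rho_*>0$, depending only on $\omega,\theta,f$ and on a bound for $\Psi$ in a fixed polydisk, such that the conditions $0<\rho\le\rho_*$ and $\delta|Q|'_\rho\le\rho/400$ imply
\begin{equation}
\label{deg}
  \big|e^{\theta\delta\Lambda}\big(H(\delta)-f(H_2)\big)\big|_{\rho/2}\le|\widehat H-f(H_2)|_\rho .
\end{equation}
If $Q=0$, then $\thet_\delta$ converges and $H(\delta)\to f(H_2)$ uniformly in $D_{\rho_*/4}$ as $\delta\to\infty$.
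\end{theo}

For $\widehat H=O_r(\bz)$, $f=0$ and $\Psi=\id$, estimate (\ref{deg}) gives the bound $|\calH|=O(\delta^{-r/(r-2)})$ of \cite{Tre25}. For general $\widehat H$ a bound of this order holds only for $H$, because the cubic terms of $\calH$ do not depend on $\delta$.

The role of the Bruno condition is to make the constants independent of $r$. This condition reads $\sum2^{-j}\ln\max\{1,\Omega_{2^j+2}\}<\infty$, where $\Omega_s$ is the maximum of $|\langle\omega,q\rangle|^{-1}$ over $q\in\mZ^n\setminus\mL_\omega$, $|q|\le s$.

\begin{cor}
\label{cor:bruno}
Suppose $\omega$ satisfies the Bruno condition, $\widehat H\in\calB$, and $N_\diamond=O_r(\bz)$. Then $g_1(\delta)\ge c(1+\delta)^{-1/(r-2)}$, where $c$ depends only on $\omega$, $\rho_0$ and $|\widehat H|_{\rho_0}$. In particular, $g_1\ge c$ if $N_\diamond=0$.
\end{cor}

Indeed, under these assumptions \cite[Theorem 4]{Tre25}, a version of the Bruno--R\"ussmann theorem \cite{Bru,Rus}, provides an analytic canonical map $D_{\rho'}\to D_{\rho''}$, tangent to the identity, which brings the Hamiltonian to $H_2+O_r(\bz)$. The radii $\rho',\rho''$ depend only on the listed data. Let $\Psi$ be the inverse map. Then $|Q|'_\rho\le C(\rho/\rho_1)^{r-1}$ for $\rho\le\rho_1$, with $C,\rho_1$ independent of $r$, and Theorem \ref{theo:deg} applies.

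Section \ref{sec:liou} shows that the last assertion of the corollary is false without an arithmetic condition. The next statement shows that the convergence in Theorem \ref{theo:deg} does not extend to other normal forms.

\begin{prop}
\label{prop:int}
Let $\omega$ be nonresonant, and let $K=h(\kappa)$ be real and not a multiple of $H_2^{r/2}$. Then there is a real Hamiltonian, reducible to $H_2+K$ by an analytic canonical map, for which $\liminf_{\delta\to\infty}g_0(\delta)=0$.
\end{prop}

\section{Proof of Theorems \ref{theo:low} and \ref{theo:rem}}
\label{sec:low}

\subsection{Main estimate}

From now on $\delta$ is the final time and $s$ is the current time. The idea is to treat the transport by $K$ exactly, and to use majorants only for what is left.

Let $f(x)=O(x^2)$ be a convergent series, and let $K=O_3(\bz)$ be a resonant polynomial, possibly zero. We put $W=H-f(H_2)-K$ and $T_t=T_t^K$. For $a\ge0$ and $0\le s_0\le s\le\delta$ we define
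$$
  y_\bk(s)=e^{a|\bk'|}\max_{t\in\mR,\ |t|\le\delta-s}\big|(T_tW(s))_\bk\big| .
$$

\begin{lem}
\label{lem:cone}
Suppose $\rho|f'(H_2)|'_\rho\le1-\theta$. Put
$$
  \eps=\sum|\bk|\,y_\bk(s_0)\rho^{|\bk|-1},\qquad x(s)=\rho-2\eps(s-s_0),
$$
and assume that $\eps<\infty$, $x(\delta)>0$. Then for $s\in[s_0,\delta]$
$$
  \sum|\bk|\,y_\bk(s)x(s)^{|\bk|-1}\le\eps,\qquad
  \sum e^{\theta s|\nu_\bk|}y_\bk(s)x(s)^{|\bk|}\le\sum e^{\theta s_0|\nu_\bk|}y_\bk(s_0)\rho^{|\bk|}.
$$
\end{lem}

{\it Proof}. By (\ref{flow}) the series $Y(s,t)=T_tW(s)$ satisfies
$$
  (\partial_s-S\partial_t)Y=-\big(1+f'(H_2)\big)\Lambda Y+i\{SY,Y\}.
$$
The characteristics for $Y_\bk$ are the lines $t+s\sign\nu_\bk={\rm const}$. As $s$ decreases, they do not leave the cone $|t|\le\delta-s$. Write $f'(H_2)=\sum\varphi_\bm\bz^\bm$; here $\bm'=0$ and $|\bm|\ge2$. The functions $y_\bk$ are Lipschitz. Integrating along characteristics, we obtain for almost all $s$
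\begin{equation}
\label{yk}
  \dot y_\bk\le-|\nu_\bk|y_\bk+|\nu_\bk|\sum_\bm|\varphi_\bm|\,y_{\bk-\bm}
  +\sum_{\nu_\bl\nu_\bm\le0}\big|\{\bz^\bl,\bz^\bm\}_\bk\big|\,y_\bl y_\bm .
\end{equation}
Here we used that the pairs with $\nu_\bl\nu_\bm>0$ cancel in $\{SY,Y\}$, and that $|\bk'|\le|\bl'|+|\bm'|$. In the last sum $|\bk|=|\bl|+|\bm|-2$, so that $|\bl|,|\bm|<|\bk|$. Also $|\nu_\bk|\le\max\{|\nu_\bl|,|\nu_\bm|\}$, whence
$$
  e^{\theta s|\nu_\bk|}\le e^{\theta s|\nu_\bl|}+e^{\theta s|\nu_\bm|}.
$$
Finally, $\sum_\bk|\{\bz^\bl,\bz^\bm\}_\bk|\le|\bl|\,|\bm|$.

Fix $d$ and consider the polynomials in $x$
$$
  p=\sum_{|\bk|\le d}|\bk|\,y_\bk x^{|\bk|-1},\qquad
  v=\sum_{|\bk|\le d}e^{\theta s|\nu_\bk|}y_\bk x^{|\bk|}.
$$
Let $0<x\le\rho$. The linear terms of (\ref{yk}) give a nonpositive contribution to $p_s$, because $|\bl|+|\bm|\le|\bl||\bm|$ and $\sum|\bm||\varphi_\bm|x^{|\bm|}\le1$. Together with the derivative of the weight, they also give a nonpositive contribution to $v_s$, because $\theta-1+|f'(H_2)|_x\le0$. Therefore
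\begin{equation}
\label{pv}
  p_s\le2pp_x,\qquad v_s\le2pv_x .
\end{equation}
Along the line $x=x(s)$ we get $\dot p\le2(p-\eps)p_x$. Hence $p\le\eps$ by Gronwall's inequality, and then $\dot v\le2(p-\eps)v_x\le0$. It remains to let $d\to\infty$. \qed

Apply the lemma with $f=K=a=s_0=0$, $\theta=1$, and $\rho=c/(1+\delta)$, where $c$ is small. Since $\eps=O(\rho^2)$, we recover the rough estimate of \cite[Theorem 2]{Tre25}:
\begin{equation}
\label{rough}
  |H_\bk(s)|\le e^{-s|\nu_\bk|}\big(C(1+s)\big)^{|\bk|},\qquad s\ge0 .
\end{equation}
Here and in the rest of this section the constants are uniform on bounded sets of initial conditions.

\subsection{Proof of Theorem \ref{theo:low}}

We use (\ref{rough}) up to the time $s_0=\ln^2\delta$, and Lemma \ref{lem:cone} afterwards. By (\ref{rough}),
\begin{equation}
\label{Ws0}
  |W_\bk(s_0)|\le e^{-s_0|\nu_\bk|}(Cs_0)^{|\bk|}.
\end{equation}
We have $\partial_sH^0=2i\{H^+,H^-\}^0$. By (\ref{rough}) every coefficient of $H^0$ therefore converges exponentially. Consequently, for each fixed $\bk$,
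\begin{equation}
\label{flat}
  W_\bk(s_0)=O(e^{-c_\bk\ln^2\delta}),\quad c_\bk>0,\qquad\mbox{if }\ \nu_\bk\ne0\ \mbox{ or }\ |\bk|\le r .
\end{equation}

Take $\eta<\eta_1<\eta_2<1$, and put $\rho_j=\eta_j\varrho$ and
$$
  A_\bk=e^{a|\bk'|}\max_{|t|\le\delta}\|T_t\bz^\bk\|_{\rho_2}.
$$
We claim that for some $\sigma\in(0,1]$, a suitable $a=a(\delta)\ge0$, and all large $\delta$
\begin{eqnarray}
\label{A1}
  &&A_\bk\le e^{(1-\theta)s_0|\nu_\bk|}(C\varrho^\sigma)^{|\bk|}\quad\mbox{and}\quad
    A_\bk\le\delta^{C|\bk|}\qquad\mbox{for all }\bk,\\
\label{A2}
  &&A_\bk\le C^{|\bk|}\varrho^{r+\sigma}\qquad\mbox{if }\ \nu_\bk=0,\ |\bk|>r .
\end{eqnarray}

{\it Case (P)}. If $F$ is homogeneous of degree $m$, then $L_K^jF$ is homogeneous of degree $m+j(r-2)$. Hence
\begin{equation}
\label{scale}
  |T_tF|_x=x^m\sum_{j\ge0}\frac{(|t|x^{r-2})^j}{j!}\,|L_K^jF|_1 .
\end{equation}
For any coordinate function $\zeta$ and $|t|\le\delta$ this gives
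$|T_t\zeta|_{\rho_2}\le\delta^{-1/(r-2)}|T_1\zeta|_{\eta_2R}\le C\varrho$. The claim holds with $a=0$ and $\sigma=1$.

{\it Case (L)}. By (\ref{harm}), $T_t\bz^\bk=e^{-t\langle\bk',\partial h\rangle}\bz^\bk$. There is $b'\in(0,b)$ such that $\delta\rho_2^{r-2}\le b'|\ln\rho_2|$ for large $\delta$. We put
$$
  \sigma=\frac{1-b'\mu}2,\qquad \beta=\frac\sigma{r+1},\qquad a=\beta|\ln\rho_2| .
$$
Then $A_\bk\le\rho_2^{E_\bk}$, where $E_\bk=|\bk|-\beta|\bk'|-b'\ell(\bk')$. Projecting $\bk'$ to $V$, we see that $\ell(\bk')\le\mu_1|\bk|+C_1|\nu_\bk|$, where $C_1=0$ if $\theta=1$. Thus $E_\bk\ge\sigma|\bk|-b'C_1|\nu_\bk|$. This gives (\ref{A1}), since $|\ln\rho_2|=o(s_0)$. If $\nu_\bk=0$ and $|\bk|>r$, then $\ell(\bk')\le\mu(|\bk|-r)$ and $|\bk|\le(r+1)(|\bk|-r)$. Thus $E_\bk\ge r+\sigma(|\bk|-r)$, which gives (\ref{A2}).
\smallskip

In both cases consider the sums
$$
  \Sigma_\theta=\sum e^{\theta s_0|\nu_\bk|}|W_\bk(s_0)|A_\bk,\qquad
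  \Sigma_0=\sum|W_\bk(s_0)|A_\bk .
$$
By (\ref{Ws0}) and (\ref{A1}) their terms do not exceed $(Cs_0\varrho^\sigma)^{|\bk|}$. Hence $\Sigma_\theta\to0$. Fix $M$ with $M\sigma\ge r+1$. The terms of $\Sigma_0$ with $|\bk|>M$ contribute $O(\varrho^{r+1})$. Each of the finitely many other terms is estimated either by (\ref{flat}) and (\ref{A1}), or by (\ref{Ws0}) and (\ref{A2}). We obtain
$$
  \Sigma_0=O(\varrho^{r+\sigma/2}).
$$

Multiplication of the coefficients by $e^{\theta s_0|\nu_\bk|}$ or by $e^{a|\bk'|}$ commutes with $T_t$ (recall that $a=0$ in case (P)). So the Cauchy inequalities give
$$
  y_\bk(s_0)\le\Sigma_0\rho_2^{-|\bk|},\qquad
  e^{\theta s_0|\nu_\bk|}y_\bk(s_0)\le\Sigma_\theta\rho_2^{-|\bk|}.
$$
We apply Lemma \ref{lem:cone} with the radius $\rho_1$. Here $\eps=O(\Sigma_0/\varrho)$, and
$$
  \eps\delta/\varrho=O(\delta\varrho^{r-2+\sigma/2})\to0 .
$$
Hence $x(\delta)>\rho$ for large $\delta$, and
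\begin{equation}
\label{final}
  \sum e^{\theta\delta|\nu_\bk|+a|\bk'|}\,|W_\bk(\delta)|\,\rho^{|\bk|}\le C\Sigma_\theta=o(1).
\end{equation}
The same lemma with $\theta=0$ gives $|W(\delta)|_\rho\le C\Sigma_0=o(\rho^r)$.

Now follow a trajectory of the Hamiltonian $-iSH=-iSW$ backwards from a point of $D_\rho$. For $s\in[s_0,\delta]$ its speed in $D_{x(s)}$ is at most $\eps$. For $s\le s_0$ its speed in $D_\varrho$ is $O(s_0^3\varrho^2)$ by (\ref{rough}). So it stays in these domains, and its displacement is at most $\eps\delta+O(s_0^4\varrho^2)=o(\rho)$.

The last assertion of the theorem follows from case (P) for large $\delta$, and from (\ref{rough}) for bounded $\delta$. \qed

\subsection{Proof of Theorem \ref{theo:rem}}

Take $0<\theta<1$ and $0<\eta'<\eta<1$, and define $\delta$ by $\rho=\eta'\varrho(\delta)$. We use (\ref{dio}) and estimate (\ref{final}) at the radius $\eta\varrho$. With $m=|\bk'|\le|\bk|$ this gives
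$$
  \|H-H^0\|_\rho\le\max_{m\ge1}\exp\big(-\theta\gamma\delta m^{-\tau}-a_1m\big),\qquad
  a_1=a+\ln(\eta/\eta').
$$
The right-hand side is at most $\exp\big(-(\theta\gamma\delta)^{1/(\tau+1)}a_1^{\tau/(\tau+1)}\big)$. In case (P), $a_1$ is a positive constant and $\delta=(\eta'R/\rho)^{r-2}$. In case (L), $a_1\sim\beta|\ln\rho|$ and $\delta\sim b(\eta'/\rho)^{r-2}|\ln\rho|$. This proves (\ref{remP}) and (\ref{remL}). For $\tau=0$ we take $\theta$ and $\eta'$ close to $1$. \qed

\section{Proof of Theorem \ref{theo:sharp}}
\label{sec:sharp}

\subsection{One-sided solutions}

Suppose $\widehat H=f(H_2)+Z+P$, where $Z=K+O_{r+1}(\bz)$ is a resonant polynomial and $P=P^+$. Then $H^-\equiv0$, equation (\ref{flow}) becomes linear, and
\begin{equation}
\label{oneside}
  H(\delta)=f(H_2)+Z+\sum P_\bk\,e^{-\delta\nu_\bk(1+f'(H_2))}\,T_\delta^Z\bz^\bk .
\end{equation}
In particular, $\widehat H\in\calC(f,K)$ if $P\in\calB$.

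We will use Dickson's lemma: any set of monomials has finitely many elements minimal with respect to divisibility. It implies that all resonant monomials are products of finitely many resonant monomials $G_1,\ldots,G_p$.

\begin{lem}
\label{lem:test}
There is $P=P^+\in\calB$ with the following property. For any $\delta\ge0$, any $\rho<g_0(\delta)$, and any resonant monomial $G$, the series $T_\delta^ZG$ is holomorphic in $D_\rho$, and $\|T_\delta^ZG\|_\rho\le(2\rho_0)^{\deg G}$.
\end{lem}

{\it Proof}. Let $\zeta$ be a coordinate function with positive frequency. We put
$$
  P=\sum_{m>r}(2\rho_0)^{-m-\deg M_m}\zeta^mM_m .
$$
Here the first $p+2$ monomials $M_m$ are $1,1,G_1,\ldots,G_p$. The subsequent ones are $M_m=G_j^{m^2}$, where $j\equiv m\bmod p$. The terms of $P$ have distinct frequencies. Therefore each term of the sum in (\ref{oneside}) is holomorphic in $D_\rho$ and bounded by $|H(\delta)|_\rho$. Writing $T=T^Z_\delta$, we get
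$$
  \|(T\zeta)^m\,TM_m\|_\rho\le C^m(2\rho_0)^{\deg M_m},
$$
where $C$ does not depend on $m$. Ratios of the first $p+2$ of these functions show that $T\zeta$ and all $TG_j$ are meromorphic in $D_\rho$. Take the root of order $m^2$ and let $m\to\infty$. We obtain $|TG_j|\le(2\rho_0)^{\deg G_j}$ outside a proper analytic subset. Riemann's extension theorem completes the proof. \qed

We now construct $E\in\calC(f,K)$ for which
\begin{equation}
\label{upper}
  \limsup_{\delta\to\infty}\,g_\theta(\delta)/\varrho(\delta)\le1 .
\end{equation}
Together with Theorem \ref{theo:low} this proves the first assertion of Theorem \ref{theo:sharp}.
\smallskip

{\it Case (a)}. Take $Z=K$ and $P$ from Lemma \ref{lem:test}. Let $\rho<g_0(\delta)$. By (\ref{scale}), for any resonant polynomial $G$ the function $T_tG$ is holomorphic in $D_\rho$ and continuous in $t\in[0,\delta]$.

Let $\zeta$ be a nonresonant coordinate function. Let $Y$ be the finite column of minimal monomials having the same frequency as $\zeta$. It contains $\zeta$, and every monomial of this frequency is an entry of $Y$ times a resonant monomial. Hence $L_KY={\sf M}Y$ for a matrix ${\sf M}$ of resonant polynomials, and
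$$
  \partial_t(T_tY)=(T_t{\sf M})\,T_tY .
$$
This is a linear system whose coefficients are holomorphic in the parameter $\bz\in D_\rho$. So $T_\delta\zeta$ is holomorphic in $D_\rho$. By (\ref{scale}), $\rho\delta^{1/(r-2)}\le R(K)$. Thus $g_\theta\le g_0\le\varrho$ for all $\delta>0$.
\smallskip

{\it Case (b), $\mu=\mu_1$}. Choose $q_*\in V$ with $|q_*|=1$, $\ell(q_*)=\mu$ and $\langle\omega,q_*\rangle\ge0$. Choose integer vectors $q_j$ such that $r<|q_1|<|q_2|<\ldots$, $\langle\omega,q_j\rangle>0$, and $q_j/|q_j|\to q_*$. We take $Z=K$ and
\begin{equation}
\label{P2}
  P=\sum_j(2\rho_0)^{-|q_j|}\bz^{\bk_{q_j}} .
\end{equation}
The harmonic $q_j$ of $e^{\theta\delta\Lambda}H(\delta)$ equals
\begin{equation}
\label{harmj}
  (2\rho_0)^{-|q_j|}\bz^{\bk_{q_j}}
  \exp\Big(-\delta\big(1-\theta+f'(H_2)\big)\langle\omega,q_j\rangle-\delta\langle q_j,\partial h\rangle\Big).
\end{equation}
The first term in the exponent vanishes if $\theta=1$, and is $o(|q_j|)$ if $\theta<1$. The polynomial $\langle q_*,\partial h\rangle$ is homogeneous of positive degree. So it takes the value $-\mu\rho^{r-2}$ at a point all of whose coordinates have modulus $\rho$. If $\rho<g_\theta(\delta)$, the values of (\ref{harmj}) at this point are bounded in $j$. Therefore
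$$
  \rho\exp(\mu\delta\rho^{r-2})\le2\rho_0 .
$$
For $\rho=\eta\varrho$ with $\eta>1$ the left-hand side tends to infinity. This proves (\ref{upper}).
\smallskip

{\it Case (b), $\mu>\mu_1$}. For resonant $\bk$ we have $\ell(\bk')\le\mu_1|\bk|$. So the supremum $\mu_2$ is attained at some $\bk$, and $q=\bk'\ne0$. We put $w=\bz^\bk$, $Z=K+w$, and take $P$ from Lemma \ref{lem:test}. Since $L_Z\kappa=qw$ and $T_t^ZZ=Z$, we have $T^Z_t\kappa=\kappa+qJ$, where
$$
  \partial_tJ=w+h(\kappa)-h(\kappa+qJ),\qquad J|_{t=0}=0 .
$$
Hence $J=\sum_{m\ge1}J_m(t,\kappa)w^m$, where the functions $J_m$ are entire. The terms of this sum are distinct harmonics of $J$. By Lemma \ref{lem:test},
\begin{equation}
\label{Jm}
  \|J_m(\delta,\kappa)w^m\|_\rho\le4\rho_0^2+\rho^2\qquad\mbox{if }\ \rho<g_0(\delta).
\end{equation}

Fix $\eta>1$. There is a point $\kappa^0$ with $|\kappa_1^0|=\ldots=|\kappa_n^0|=1$ such that
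$$
  h(\kappa^0)-h(\kappa^0+qy)=ly+\phi(y),\qquad l>\eta^{-(r-2)}\ell(q),
$$
where $l$ is real and $\phi(y)=O(y^2)$ is a nonzero polynomial. Indeed, $\langle q,\partial\rangle^2h\ne0$ on a dense subset of the torus, and $l$ can be made positive by a common rotation of the $\kappa_j^0$.

The functions $u_m(t)=J_m(t,\kappa^0)$ satisfy $\dot u_1=lu_1+1$ and $\dot u_m=lu_m+\phi_m$ for $m\ge2$. Here $\phi_m$ is the coefficient of $x^m$ in $\phi(\sum u_jx^j)$. By induction, the limits $c_m=\lim_{t\to\infty}e^{-mlt}u_m(t)$ exist, $c_1=1/l$, and the series $c(x)=\sum c_mx^m$ satisfies $l(xc'-c)=\phi(c)$. Since $\deg\phi\ge2$, this series is not a polynomial. So $c_m\ne0$ for infinitely many $m$.

Now let $\rho=\eta\varrho$ and $t=\delta\rho^{r-2}\sim\eta^{r-2}\mu^{-1}|\ln\rho|$. Since $\ell(q)=\mu(|\bk|-r)$, there is $\sigma>0$ such that $\rho^{|\bk|-r}e^{lt}\ge\rho^{-\sigma}$ for large $\delta$. By homogeneity $J_m(\delta,\rho^2\kappa^0)=\rho^{2-mr}u_m(t)$. Fix $m>2/\sigma$ with $c_m\ne0$. For large $\delta$ the left-hand side of (\ref{Jm}) is at least $|c_m|\rho^{2-m\sigma}/2$, which tends to infinity. Hence $g_0(\delta)\le\eta\varrho$ for large $\delta$, and (\ref{upper}) follows.

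\subsection{Real Hamiltonians}

By Section \ref{sec:flow}, for any $X\in\calB$ there is a unique $\pi(X)\in\calC(f,K)$ which differs from $X$ only in resonant terms of degree at most $r$. These terms are found successively, as polynomials in the nonresonant coefficients of $X$ of lower degree. If $X$, $f$ and $K$ are real, so is $\pi(X)$. Note that $f$ and $K$ are real if $\widehat H$ is real.

Write $E=E_1+iE_2$ with real $E_1,E_2\in\calB$, and put
$$
  \widehat H_t=\pi\big((1+t^2)\widehat H-t^2E_1+tE_2\big).
$$
Then $\widehat H_0=\widehat H$ and $\widehat H_i=E$. The coefficients $p_\bk(\delta,t)$ of the corresponding series $e^{\theta\delta\Lambda}H(\delta)$ are polynomials in $t$ of degree at most $C|\bk|$. By the uniformity in Theorem \ref{theo:low}, we have $|p_\bk|\le(2/\varrho)^{|\bk|}$ for all complex $t$ with $|t|\le1$ and all large $\delta$. The maximum principle then gives
$$
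  |p_\bk(\delta,t)|\le\big(2(1+|t|)^C/\varrho\big)^{|\bk|}\qquad\mbox{for all } t .
$$
In view of Theorem \ref{theo:low} and (\ref{upper}), Lemma \ref{lem:pot} yields the required convergence in the mean. Along a subsequence we have convergence almost everywhere. Theorem \ref{theo:sharp} is proved. \qed

{\it Proof of Proposition \ref{prop:gen}}. Let $w=\bz^\bk$ be resonant of degree $r$, with $q=\bk'\ne0$. Replacing some factors $\kappa_j$ by others, we may assume that $w$ does not depend on $z_j,\overline z_j$ whenever $q_j=0$. Put $K_*=w+w^\star$.

There is a point $\bz_0$ at which $\kappa=q$, $w^\star=-w\ne0$, and $z_j=\overline z_j=0$ whenever $q_j=0$. The vector field of $L_{K_*}$ is $(\partial_{\overline z}K_*,-\partial_zK_*)$, and at $\bz_0$ it equals $w(\bz_0)\bz_0$. So the line $\mC\bz_0$ is invariant, and the motion on it is given by $\dot\lambda=w(\bz_0)\lambda^{r-1}$. Solutions of this equation blow up. Hence $T_1^{K_*}\zeta$ is not entire for some coordinate function $\zeta$.

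For a real resonant form $K$ put $K_t=K_*+(1+t^2)K$. The coefficients of $T_1^{K_t}\zeta$ of degree $m$ are polynomials in $t$, bounded by $(C(1+|t|)^2)^m$. By inequality (\ref{poisson}) below, $R(K_t)<\infty$ for almost all real $t$. Thus $R<\infty$ almost everywhere on each ray starting at $K_*$. It remains to apply Fubini's theorem. \qed

{\it Proof of Proposition \ref{prop:int}}. Let $f=0$, $\theta=0$, and let $\varrho$ be as in Theorem \ref{theo:sharp}(b). Take $P$ from (\ref{P2}), and put
$$
  H_2+\widehat H_t=\exp\big((1+t^2)\{P+P^\star,\cdot\}\big)(H_2+K).
$$
For real $t$ this Hamiltonian is real and analytically reducible to $H_2+K$. For $t$ in a bounded set the series $\widehat H_t$ form a bounded subset of $\calC(0,K)$, if the radius in the definition of $\calB$ is decreased.

The point $K$ is fixed by the flow. Hence $H_\bk(\delta)=(1+t^2)p_\bk(\delta,t)$ for $|\bk|>r$, where $p_\bk$ is a polynomial in $t$ of degree at most $2|\bk|$. The series $\sum p_\bk(\delta,i)\bz^\bk$ solves equation (\ref{flow}) linearized at $K$. Its harmonic $q_j$ equals (\ref{harmj}) multiplied by $i\langle q_j,\omega+\partial h\rangle$. This factor tends to infinity with $j$ at the point where (\ref{harmj}) was evaluated. So the radius of this series satisfies (\ref{upper}). For real $t$ we have $|p_\bk|\le|H_\bk|$, and Lemma \ref{lem:pot} applies as before. Thus $\liminf g_0/\varrho=1$ for almost all $t$. \qed

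\section{Proof of Theorem \ref{theo:opt}}
\label{sec:opt}

A large number $A$ and a large integer $B$ will be chosen below. For $q=q_j$ we define $\rho$, $d$ and $\eps$ by
$$
  \rho^{r-2}=A|q|^{-\tau-1},\qquad d=B|q|,\qquad \eps=\rho^{2d}.
$$
For large $j$ let $\calE_j$ be the set of $\widehat H\in\calJ$ which admit a map $\thet$ as in the theorem with $\|G-G^0\|_\rho\le\rho^2\eps^2$. It is closed by Montel's theorem. Since $\rho^2\eps^2\ge\exp(-C\rho^{-\alpha}|\ln\rho|)$, it is enough to show that the sets $\bigcap_{j\ge j_0}\calE_j$ have empty interior. Suppose that $\widehat H$ is an interior point of one of them.

We rescale the variables by $\rho$ and put ${\sf H}(\bz)=\rho^{-2}(H_2+\widehat H)(\rho\bz)$. In this section $F=O(\lambda)$ means that $\|F\|_c\le C\lambda$ for all large $j$, where $c,C>0$ do not depend on $j$, $A$, $B$ and $\widehat H$. The symbol $o(\cdot)$ refers to the same polydisk. We will decrease $c$ finitely many times. The rescaled map $\thet:D_1\to D_2$ is tangent to the identity, so $\thet^{-1}=O(1)$. We have
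$$
  {\sf H}\circ\thet=N(\kappa)+O(\eps^2),\qquad N=O(1),\qquad \partial N(0)=\omega .
$$

{\it Step 1: a resonance of $N$}. Birkhoff normalization up to degree $r$, composed with $\thet$, gives a canonical map $X=O(1)$, tangent to the identity, such that
$N=(H_2+\rho^{r-2}h)\circ X+o(\rho^{r-2})$. For $X_m=\overline z_m\circ X$ this implies
$$
  \{X_m,N\}=i\big(\omega_m+\rho^{r-2}(\partial_mh)\circ X\big)X_m+o(\rho^{r-2}).
$$
Take the harmonic which contains $\overline z_m$, and divide by the same harmonic of $X_m$, which is $\overline z_m(1+O(|\kappa|))$. By (\ref{harm}) we obtain
$$
  \partial_mN=\omega_m+\rho^{r-2}\big(\partial_mh+O(|\kappa|^{r/2})+o(1)\big).
$$
Consequently,
$$
  \frac{\langle q,\partial N\rangle}{|q|\rho^{r-2}}=\langle q_*,\partial h\rangle+O(|\kappa|^{r/2})+O(1/A)+o(1).
$$
The first term on the right is a nonzero form of degree $r/2-1\ge1$. By Rouch\'e's theorem on a suitable complex line, $\langle q,\partial N\rangle$ has a zero $\kappa^*$ in any prescribed neighborhood of the origin, provided $A$ and $j$ are large. We choose $A$ so that $\kappa^*$ is small compared with the constants $c$ occurring below. Define the linear functional
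$$
  \lambda(w)=\big((w\circ\thet)^{[q]}/\bz^{\bk_q}\big)(\kappa^*).
$$

{\it Step 2: the functional $\lambda$ is small}. Let $w$ be a real polynomial with terms of degrees from $r+1$ to $d$, and let $\|w\|_2\le\eps$. In the original variables its norm in $\calB$ is at most $(C/\rho)^d\eps$, which tends to zero. So for large $j$ the perturbed Hamiltonian ${\sf H}+w$ also comes from $\calE_j$. Let $\thet_1$ be the corresponding map. The vector function $F=\kappa\circ\thet_1^{-1}\circ\thet=O(1)$ satisfies
\begin{equation}
\label{integral}
  \{F,N+w\circ\thet\}=O(\eps^2).
\end{equation}
In particular, $\langle p,\partial N\rangle F^{[p]}=O(\eps)$ uniformly in $p\in\mZ^n\setminus\{0\}$. By (\ref{dio}) and Lemma \ref{lem:div}, $F^{[p]}=O(|p|^{3\tau+3}\eps)$. This harmonic vanishes to order $|p|$ at the origin, so halving $c$ gains the factor $2^{-|p|}$. Summing over $p$, we get $F=F^{[0]}+O(\eps)$. The harmonic $q$ of (\ref{integral}) now reads
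$$
  \langle q,\partial N\rangle F^{[q]}-(w\circ\thet)^{[q]}\,\langle q,\partial\rangle F^{[0]}=O(\eps^2).
$$
We divide by $\bz^{\bk_q}$, which costs a factor $C^{|q|}$, and put $\kappa=\kappa^*$. Since $F^{[0]}=\kappa+O(|\kappa|^2)$, the vector $\langle q,\partial\rangle F^{[0]}(\kappa^*)$ has norm at least $|q|/2$. Hence $|\lambda(w)|\le C^{|q|}\eps^2$. By linearity, for every complex polynomial $w$ with terms of degrees from $r+1$ to $d$,
\begin{equation}
\label{lam}
  |\lambda(w)|\le2C^{|q|}\eps\,\|w\|_2 .
\end{equation}

{\it Step 3: contradiction}. The function $U=\bz^{\bk_q}\circ\thet^{-1}$ satisfies $\|U\|_c\le1$ and $\lambda(U)=1$. It vanishes to order $|q|>r$. Let $w$ be its Taylor polynomial of degree $d$. Then $\|w\|_2\le C^d$ and $\|U-w\|_{c/2}\le2^{-d}$. Therefore $|\lambda(U-w)|\le C^{|q|}2^{-d}\le1/2$ if $B$ is large. Now (\ref{lam}) gives $1/2\le2C^{|q|+d}\rho^{2d}$. This is false for large $j$. \qed

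\section{Proof of Theorem \ref{theo:deg}}
\label{sec:deg}

\subsection{Evolution of the normalizing map}

We follow the map $\Psi$ along the flow. Its nonlinear part satisfies a dissipative equation, and the dissipation bounds the time integral of $H-f(H_2)$. No division by frequencies is needed.

Put $X=\Psi\circ\thet_s=\id+\psi$, $Q(s)=Q\circ\thet_s$, and
$$
  G=H_2\circ X-H_2,\qquad E=f(H_2+G)-f(H_2).
$$
Then $W:=H-f(H_2)=G+E+Q(s)$. Denote the coordinate functions by $\zeta_1,\ldots,\zeta_{2n}$ and their frequencies by $\nu^1,\ldots,\nu^{2n}$. For a series $F$ let $v_F$ be the vector with components $i\{F,\zeta_m\}$. Let ${\sf A}$ be the operator on vectors which multiplies the monomial $\bz^\bk$ in the $m$-th component by $\nu_\bk-\nu^m$, and let ${\sf S}=\sign{\sf A}$. Then $v_{SF}={\sf S}v_F$.

Since $X$ is canonical, $i\{H_2+G,X_m\}=\nu^mX_m$. This identity and (\ref{transport}) take the form
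$$
  (I+D\psi)v_G=-{\sf A}\psi,\qquad \partial_s\psi=(I+D\psi)\,{\sf S}v_W .
$$
Substituting the first equation into the second, we obtain
$$
  \partial_s\psi=-|{\sf A}|\psi-{\sf S}(D\psi\,v_G)+D\psi\,{\sf S}v_G+(I+D\psi)\,{\sf S}(v_E+v_Q).
$$

Fix $d$. Let $\bpsi(s,x)$ be the series $\sum_m|\psi_m|_x$ truncated at degree $d-1$. Let $\bG,\bQ$ be the series $|G|_x,|Q(s)|_x$ truncated at degree $d$. Put $\bE={\bf f}(|\omega|x^2+\bG)-{\bf f}(|\omega|x^2)$, where ${\bf f}$ is obtained from $f$ by taking the moduli of the coefficients. We write
$$
  \sfp=\bpsi_x,\qquad \sfg=\bG_x,\qquad \sfq=\bQ_x,\qquad \sfe=\bE_x .
$$
Note that $\sum_m|(v_F)_m|_x=|F|'_x$. By the equation for $v_G$, the coefficients of $\sum_m|({\sf A}\psi)_m|_x$ up to degree $d-1$ are not less than those of $\sfg-\sfp\sfg$. Hence for almost all $s$, coefficientwise in $x$,
\begin{equation}
\label{psiQ}
  \bpsi_s\le-\sfg+3\sfp\sfg+(1+\sfp)(\sfe+\sfq),\qquad
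  \bQ_s\le(\sfg+\sfe+\sfq)\sfq .
\end{equation}

The polynomial $\bG$ is majorized by $|\omega|(2x\bpsi+\bpsi^2)$. So at any point where $\sfp\le1$ we have $\bG\le Cx^2$ and $\sfg\le Cx$. Also $\bG\le x\sfg\le x^2\sfg_x$. Differentiating $\bE$ and using ${\bf f}'(0)=0$, we find at such points, for small $x$,
$$
  \sfe\le C(x\bG+x^2\sfg)\le2Cx^2\sfg,\qquad
  \sfe_x\le C(\bG+x\sfg+x^2\sfg_x)\le3Cx^2\sfg_x .
$$
We choose $\rho_*$, independent of $d$, so that for $x\le\rho_*$ these inequalities give $\sfe\le\sfg/4$ and $\sfe_x\le\sfg_x/4$. We also require that $\sfp(0,\rho_*)\le1/50$, that $\rho_*|f'(H_2)|'_{\rho_*}\le1-\theta$, and that $f(H_2)\circ\Psi$ be holomorphic in $D_{\rho_*}$. Differentiation of (\ref{psiQ}) in $x$ then gives
\begin{eqnarray*}
  \sfp_s&\le&\big(-\tfrac34+\tfrac{13}4\sfp\big)\sfg_x+\big(\tfrac{13}4\sfg+\sfq\big)\sfp_x+(1+\sfp)\sfq_x,\\
  \sfq_s&\le&\tfrac54\sfq\,\sfg_x+\big(\tfrac54\sfg+2\sfq\big)\sfq_x .
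\end{eqnarray*}

Let $\delta>0$ and $c=\rho/(4\delta)$. Define $x(s)$ by $\dot x=-4\sfg(s,x)-c$, $x(0)=\rho$. Along this curve consider $u=\sfp+2\sfq/c$. By assumption $u(0)\le1/25$. As long as $u\le1/20$ and $x>0$, we have
$$
  \dot u\le\big(-\tfrac34+\tfrac{13}4u\big)\sfg_x+(\sfq-c)\sfp_x+(2u-1)\sfq_x
  \le-\tfrac12\sfg_x\le-\sfg/\rho .
$$
The last step uses $x\sfg_x\ge2\sfg$. Thus $u$ does not increase, and $\int\sfg\,ds\le\rho/25$. It follows that $x(s)\ge\rho-4\rho/25-\rho/4>\rho/2$, so these estimates hold on all of $[0,\delta]$.

Now use (\ref{pv}) with $K=a=0$, so that $y_\bk=|W_\bk|$. We have $2p\le2(\sfg+\sfe+\sfq)\le4\sfg+c$. Hence $v(s,x(s))$ does not increase. Letting $d\to\infty$, we obtain (\ref{deg}).

If $Q=0$, we may take $\rho=\rho_*$ and any $\delta$. Then
$$
  \int_0^\infty|W(s)|'_{\rho/2}\,ds\le\frac54\cdot\frac\rho{25}=\frac\rho{20}.
$$
So the maps $\thet_\delta$ send $D_{2\rho/5}$ into $D_{\rho/2}$, and therefore are uniformly Lipschitz in $D_{\rho/3}$. For $\delta'>\delta$ the shift from time $\delta'$ to time $\delta$ sends $D_{\rho/4}$ into $D_{\rho/3}$, and tends uniformly to the identity as $\delta\to\infty$. Hence $\thet_\delta$ and $(H_2+\widehat H)\circ\thet_\delta$ converge uniformly in $D_{\rho/4}$. The limit of $W$ is zero, because the integral above is finite. \qed

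\subsection{A Liouville example}
\label{sec:liou}

Let $\omega=(\omega_1,\omega_2,1)$ be nonresonant. Suppose that for distinct vectors $l_j\in\mZ_+^2\times\{0\}$ the numbers $\eps_j=-\langle\omega,l_j\rangle$ lie in $(0,1)$, and $\eps_j^{1/|l_j|}\to0$. Take
$$
  \widehat H=\sum_{m\ge3}\overline z_3^{\,m}-\kappa_3\sum_j\overline z^{\,l_j}.
$$
The solution of (\ref{flow}) has the form $H=U(\overline z,\delta)-\kappa_3\sum e^{-\eps_j\delta}\overline z^{\,l_j}$, where
$$
  \partial_\delta U=-\Lambda U+2\sum_je^{-\eps_j\delta}\,\overline z^{\,l_j}\,\overline z_3\partial_{\overline z_3}U^+ .
$$
No resonant terms appear, so $N_\diamond=0$. Solving for the positive part, we get
$$
  \calH^+=\Big(\sum_{m\ge3}\overline z_3^{\,m}\exp\Big(m\sum_jc_j\overline z^{\,l_j}\Big)\Big)^+,\qquad
  c_j=\frac{1-e^{-2\eps_j\delta}}{\eps_j}.
$$
The coefficient of $(\overline z_3\overline z^{\,l_j})^m$ is at least $c_j^m$. Hence $\limsup_{\delta\to\infty}g_1(\delta)\le\eps_j^{1/(|l_j|+1)}$ for every $j$, and $g_1(\delta)\to0$.

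\section{Technical part}
\label{sec:tech}

\subsection{Polynomial families}

Let $d\mP=dt/(\pi(1+t^2))$ be the harmonic measure of the upper half-plane at the point $i$.

\begin{lem}
\label{lem:pot}
{\bf 1}. Let $g(t)$ be the radius of a series $\sum p_\bk(t)\bz^\bk$, where the $p_\bk$ are polynomials. Suppose that for some $C,\varrho>0$
\begin{equation}
\label{growth}
  |p_\bk(t)|\le\big(C(1+|t|)^C/\varrho\big)^{|\bk|},\qquad t\in\mR .
\end{equation}
Then
\begin{equation}
\label{poisson}
  \int_\mR\ln g(t)\,d\mP\le\ln g(i).
\end{equation}

{\bf 2}. Suppose that $p_\bk$ and $\varrho$ depend on $\delta$, and that (\ref{growth}) holds with the same $C$ for all large $\delta$. Suppose also that, as $\delta\to\infty$, $\liminf g(\delta,t)/\varrho\ge1$ for each real $t$ and $\limsup g(\delta,i)/\varrho\le1$. Then $\ln(g/\varrho)\to0$ in $L^1(\mP)$.
\end{lem}

{\it Proof}. Any polynomial $p$ satisfies $\ln|p(i)|\le\int\ln|p|\,d\mP$. We have $-\ln g=\limsup|\bk|^{-1}\ln|p_\bk|$. By (\ref{growth}) the functions $|\bk|^{-1}\ln|p_\bk|$ have a common integrable upper bound. So (\ref{poisson}) follows from Fatou's lemma.

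Put $v=\ln(\varrho/g)$. By dominated convergence $\int\max\{v,0\}\,d\mP\to0$. By (\ref{poisson}), $\liminf\int v\,d\mP\ge0$. It remains to write $|v|=2\max\{v,0\}-v$. \qed

\subsection{Division}

\begin{lem}
\label{lem:div}
Let $F,G$ be holomorphic in $D_c$, with $\|G\|_c\le1$ and $G(0)\ne0$. Then $\|F\|_{c/2}\le|G(0)|^{-3}\|FG\|_c$.
\end{lem}

{\it Proof}. Restricting to a complex line through the origin, we may assume that $F,G$ are holomorphic near the closed unit disk, and that $F$ is evaluated at a point $\zeta$ with $|\zeta|\le1/2$. The Poisson kernel at $\zeta$ is at most $3$, and $-\ln|G|\ge0$. By subharmonicity of $\ln|F|$ and $\ln|G|$,
$$
  \ln|F(\zeta)|\le\ln\|FG\|_c-\frac3{2\pi}\int_0^{2\pi}\ln|G(e^{i\varphi})|\,d\varphi
  \le\ln\|FG\|_c-3\ln|G(0)| .
$$
\qed

\end{document}
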